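\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmnonumber}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{\it Remark}

\newcommand{\AX}{{\rm Aut}(X)}
\newcommand{\oG}{\overline{\Gamma}}

\begin{document}

\title[Quotients by infinite dimensional transformation groups]
{On quotients by infinite dimensional\\ algebraic transformation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of V.\,L.\,Popov's theorem that every
connected subgroup of the automorphism group of an irreducible variety has a
geometric quotient on a dense open set. The proof is valid in every
characteristic. It uses no geometry of individual orbits, no fiber
dimensions, no flatness, and no normality.
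\end{abstract}

\maketitle

\subsection*{1. Introduction}
Birational invariant theory starts from the following result of Rosenlicht
\cite[Thm.\,2]{Ros56}:

\begin{thmnonumber}
If an algebraic group acts on an irreducible variety $X$, then some invariant
dense open subset of $X$ has a geometric quotient.
\end{thmnonumber}

Popov \cite[Thm.\,3]{Pop14} extended it to all connected subgroups $G$ of
$\AX$, finite dimensional or not. Our purpose is to give a simpler proof of
this extension. As in the earlier proofs, the central object is the graph
$\Gamma=\{(x,g(x))\mid x\in X,\ g\in G\}$.

In \cite[Thm.\,2.3]{PV94}, for algebraic groups, general orbits are separated
by the coefficients of invariant equations of $\Gamma$. In
\cite[Thm.\,1.13]{AFKKZ} this method is adapted to groups generated by
connected algebraic subgroups. There one first shows that orbits are locally
closed, that general orbits have the same dimension, and that $\Gamma$ becomes
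closed after shrinking $X$.

In \cite{Pop14} the proof relies on the local closedness of orbits
\cite{Ram64} and on the construction of one algebraic family that sweeps out
the orbits. Following an idea of Luna, generic freeness and Artin's theorem are
used to show that $\Gamma$ is dense in $X\times_ZX$, where $k(Z)=k(X)^G$. The
fiber dimension theorem and a criterion for separable orbit maps onto normal
varieties then give the quotient.

In \cite[Thm.\,3.3]{RUS24} a more compact argument through $X\times_ZX$ is
given, in the setting of birational transformations. It uses generic flatness,
a lemma of Artin type, the density of a dense constructible set in general
fibers, and a regularity criterion for functions on normal varieties. (That
paper also mentions a proof by Kraft for ind-groups, which I have not seen.)

In \cite{BGR14} Hilbert schemes are used to separate very general orbit
closures of an arbitrary semigroup of dominant rational maps.

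The proof below neither makes $\Gamma$ closed nor compares it with
$X\times_ZX$. Let $\Omega$ be the interior of $\Gamma$ in its closure $\oG$.
By row reduction, every invariant closed subset of $X\times X$ is generically
given by equations with invariant coefficients. We apply this to $\oG$
\emph{and also to $\oG\setminus\Omega$}. It follows that the condition
$(x,y)\in\Omega$ depends on $y$ only through the values of invariants at $y$.
It holds for $y=x$, so invariants separate general orbits. All the other
properties of a quotient are then read off from one finite multisection,
supplied by the Nullstellensatz.

The tools are old, and we prove them again in the form needed.
Lemma~\ref{dense} is the maximal dimension argument of
\cite[Prop.\,I.2.2]{Bor91}, as used in \cite[Prop.\,1.5]{AFKKZ} and
\cite[Claim\,1]{Pop14}. Lemma~\ref{rows} is a set-theoretic form of the descent
step in \cite[Lemma\,2.4 and Thm.\,2.3]{PV94}, the closest predecessor of our
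proof; the appeal to a canonical basis is the usual argument for fields of
definition, cf.\ also \cite{Kem07}. Multisections are classical as well, cf.\
the quasisections of \cite[Sect.\,2]{PV94}. What I have not met elsewhere is
their use in Section~6, above all the descent of $\oG\setminus\Omega$, and the
argument of Section~8.

\vskip 2mm

The ground field $k$ is algebraically closed, of any characteristic and any
cardinality. Varieties are reduced and separated, but need not be
quasiprojective. Points are $k$-points, and a bar denotes closure.

\subsection*{2. Definitions and notation}
The terminology comes from \cite{Ram64} and \cite{Pop14}. Let $X$ be an
irreducible variety. An \emph{algebraic family}
$\varphi=\{\varphi_t\}_{t\in T}$ in $\AX$ consists of automorphisms indexed by
an irreducible variety $T$ in such a way that $(t,x)\mapsto\varphi_t(x)$ is a
morphism $T\times X\to X$. We also write $\varphi$ for the set of these
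automorphisms. The family is \emph{unital} if ${\rm id}_X\in\varphi$. A
subgroup of $\AX$ is \emph{connected} if it is a union of unital algebraic
families.

The \emph{product} of unital algebraic families $\psi=\{\psi_s\}_{s\in S}$ and
$\varphi=\{\varphi_t\}_{t\in T}$ is
$\psi\varphi:=\{\psi_s\circ\varphi_t\}_{(s,t)\in S\times T}$. It is unital and
algebraic, and it contains both factors. If $\mathcal I$ is a nonempty
collection of unital algebraic families, a \emph{word} in $\mathcal I$ is a
finite product of members of $\mathcal I$, with repetitions allowed. The
\emph{group generated by $\mathcal I$} is the smallest subgroup of $\AX$
containing all members of $\mathcal I$.

Let $G$ be a subgroup of $\AX$. For $H\subseteq G$ and $Y\subseteq X$ put
\[
H(Y):=\{g(y)\mid g\in H,\ y\in Y\},\qquad
\Gamma(H,Y):=\{(y,g(y))\mid g\in H,\ y\in Y\},
\]
and $\Gamma:=\Gamma(G,X)$. On a product $P\times X$, in particular on
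$X\times X$, we always let $G$ act by $g\cdot(p,x):=(p,g(x))$. Thus $\Gamma$ is
$G$-invariant. For $F\subseteq P\times X$ and $x\in X$ put
$F_x:=\{p\in P\mid (p,x)\in F\}$.

A \emph{geometric quotient} of an irreducible $G$-invariant subvariety $U$ is a
morphism $\rho\colon U\to Z$ to an irreducible variety with the following
properties:
\begin{enumerate}[\hskip 4mm\rm(i)]
\item $\rho$ is an open surjection whose fibers are the $G$-orbits in $U$;
\item for every open $V\subseteq U$, the map $\rho^*$ is an isomorphism of
$k[\rho(V)]$ onto the algebra of those $f\in k[V]$ that are constant on the
fibers of $\rho|_V$.
\end{enumerate}

Beyond the basic properties of varieties, the theorems below depend on four
textbook facts.
\begin{enumerate}[\hskip 4mm\rm(F1)]
\item The image of a morphism of varieties contains a dense open subset of its
closure \cite[AG.1.3, AG.10.2]{Bor91}.
\item A subextension of a finitely generated field extension is finitely
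generated \cite[Thm.\,24.9]{Isa09}.
\item A field that is finitely generated as an algebra over a subfield has
finite degree over it \cite[Prop.\,7.9]{AM69}.
\item If $S$ and $Z$ are affine varieties, $k[Z]\subseteq k[S]$, and $k[S]$ is
a finitely generated $k[Z]$-module, then the morphism $S\to Z$ is surjective
and closed \cite[Thm.\,5.10 and Chap.\,5, Ex.\,1]{AM69}.
\end{enumerate}

\subsection*{3. Main results}
The first statement is Popov's theorem in its full generality.

\begin{theorem}[{\cite[Thm.\,3]{Pop14}}]\label{main}
Suppose that $X$ is an irreducible variety, $G\subseteq\AX$ is a connected
subgroup, and $Y\subseteq X$ is an irreducible, locally closed, $G$-invariant
subvariety. Then $Y$ contains a $G$-invariant dense open subset $U$ that has a
geometric quotient $\rho\colon U\to Z$. One can take $Z$ affine, with
$\rho^*(k(Z))=k(Y)^G$.
\end{theorem}

In Section 5 we reduce it to the following criterion, in which $G$ is an
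abstract group.

\begin{theorem}\label{crit}
For an irreducible variety $X$ and any subgroup $G$ of $\AX$, these conditions
are equivalent{\rm:}
\begin{enumerate}[\hskip 4mm\rm(a)]
\item $\Gamma$ contains a nonempty open subset of $\,\oG${\rm;}
\item some $G$-invariant dense open subset $U$ of $X$ has a geometric quotient
$\rho\colon U\to Z$.
\end{enumerate}
If they hold, one can take $Z$ affine, with $\rho^*(k(Z))=k(X)^G$.
\end{theorem}

This is proved in Section 6.

\begin{remark}
By (F1), condition (a) holds for every action of an algebraic group, connected
or not. So Rosenlicht's theorem is reproved along the way.
\end{remark}

The other general results of \cite{Pop14} on orbits and invariants play no
part in the proof of Theorem~\ref{main}, but they too can be obtained quickly.

\begin{corollary}[{cf.\ \cite[Thm.\,2, Cors.\,1 and 2]{Pop14}}]\label{cor}
In Theorem {\rm\ref{main}}, finitely many elements of $k(Y)^G$ separate the
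orbits in $U$. For all $y$ in a dense open subset of $\,Y$,
\[
\dim G(y)=\dim Y-{\rm tr\,deg}_k\,k(Y)^G.
\]
The variety $Y$ has an open orbit exactly when $k(Y)^G=k$.
\end{corollary}

This is proved in Section 7.

\begin{theorem}[{cf.\ \cite[Thm.\,1]{Pop14}}]\label{exh}
If $X$ is an irreducible variety and $G\subseteq\AX$ is generated by a
collection $\mathcal I$ of unital algebraic families, then some word $\varphi$
in $\mathcal I$ satisfies $\varphi(x)=G(x)$ for all $x\in X$.
\end{theorem}

This is proved in Section 8. The statement in \cite{Pop14} allows inverses of
members of $\mathcal I$ among the factors. We do not need them, nor the fact
that they are algebraic families.

\subsection*{4. Algebraic families and invariant closed sets}
Here we prove two lemmas. Note first that, for an automorphism $g$ of a variety
and a closed subset $F$ of this variety,
\begin{equation}\label{noeth}
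g(F)\subseteq F\quad\Longrightarrow\quad g(F)=F,
\end{equation}
because the chain $F\supseteq g(F)\supseteq g^2(F)\supseteq\cdots$ stabilizes.

\begin{lemma}\label{dense}
Let $G\subseteq\AX$ be generated by a collection $\mathcal I$ of unital
algebraic families, and let $\,Y$ be a nonempty closed subset of $X$. Then
$\Gamma(\varphi,Y)$ contains a dense open subset of
$\,\overline{\Gamma(G,Y)}$ for some word $\varphi$ in $\mathcal I$.
\end{lemma}

\begin{proof}
For a word $\varphi=\{\varphi_t\}_{t\in T}$, the set $\Gamma(\varphi,Y)$ is the
image of a morphism $T\times Y\to X\times X$. By (F1), it is enough to find
$\varphi$ such that $C_\varphi:=\overline{\Gamma(\varphi,Y)}$ contains
$\Gamma(G,Y)$. If each irreducible component of $Y$ has such a word, the
product of these words serves for $Y$. So we may assume that $Y$ is
irreducible, and then so is every $C_\varphi$.

Choose $\varphi$ with $\dim C_\varphi$ maximal, and let
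$g\in\psi\in\mathcal I$. The inclusion $C_\varphi\subseteq C_{\psi\varphi}$
must be an equality, so
$g\cdot C_\varphi\subseteq C_{\psi\varphi}=C_\varphi$. Such elements $g$
generate $G$; hence $C_\varphi$ is $G$-invariant by \eqref{noeth}. It contains
$(y,y)$ for all $y\in Y$, and therefore it contains $\Gamma(G,Y)$.
\end{proof}

Now let $G$ be any subgroup of $\AX$, and put $L:=k(X)$, $K:=L^G$. By (F2), $K$
is the field of fractions of a finitely generated $k$-subalgebra $B$. Let $Z$
be the irreducible affine variety with $k[Z]=B$, and let
\begin{equation}\label{rho}
\rho\colon X\dashrightarrow Z
\end{equation}
be the rational map given by the inclusion $B\subseteq L$.

\begin{lemma}\label{rows}
Let $P$ be an affine variety and $F$ a closed $G$-invariant subset of
$P\times X$. Then there is a dense open set $W\subseteq X$, on which $\rho$ is
defined, such that $F_x=F_y$ whenever $x,y\in W$ and $\rho(x)=\rho(y)$.
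\end{lemma}

\begin{proof}
Take a dense affine open set $X_0\subseteq X$. Since
$k[P\times X_0]=k[P]\otimes_k k[X_0]$, there are a column $s\in k[P]^n$ and a
matrix $N$ over $k[X_0]$ such that
\[
F_x=\{p\in P\mid N(x)s(p)=0\}\quad\text{for all }x\in X_0.
\]
Call a row $r\in L^n$ a \emph{relation} if it is regular on some dense open set
$W_r\subseteq X$ and $r(x)s(p)=0$ for all $x\in W_r$, $p\in F_x$. The relations
form an $L$-subspace $M$ of $L^n$, which contains the rows of $N$.

Let $g\in G$. As $F_{g(x)}=F_x$ for all $x$, the automorphism
$f\mapsto f\circ g$ of the field $L$, applied entrywise, maps $M$ onto itself.
It therefore takes a basis of $M$ in reduced row echelon form to another such
basis. There is only one such basis, so its entries lie in $K$. Clearing
denominators, we get a matrix $C$ over $B$ whose rows form a basis of $M$ (it
has no rows if $M=0$). Then $N=QC$ for some matrix $Q$ over $L$.

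Choose a dense open set $W\subseteq X_0$ on which $\rho$ and $Q$ are regular
and which lies in $W_r$ for each row $r$ of $C$. For $x\in W$ and $p\in P$ we
have
\[
p\in F_x\ \Longrightarrow\ C(x)s(p)=0\ \Longrightarrow\ N(x)s(p)=0\
\Longrightarrow\ p\in F_x.
\]
Thus $F_x$ is determined by $C(x)$, which is determined by $\rho(x)$.
\end{proof}

\subsection*{5. Proof of Theorem \ref{main}}
Unital algebraic families in $G$ restrict to unital algebraic families in
${\rm Aut}(Y)$. So the image of $G$ in ${\rm Aut}(Y)$ is connected, and we may
assume that $Y=X$. Apply Lemma~\ref{dense} to the collection of all unital
algebraic families in $G$. It shows that condition (a) of Theorem~\ref{crit}
holds. Hence Theorem~\ref{main} follows from Theorem~\ref{crit}, to which we
turn.\quad$\square$

\subsection*{6. Proof of Theorem \ref{crit}}
(a)$\Rightarrow$(b): We shrink the map \eqref{rho} to a geometric quotient in
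three steps.

\smallskip

1. \emph{Separation of orbits.} Let $\Omega$ be the largest open subset of
$\oG$ contained in $\Gamma$. It is $G$-invariant, because $\Gamma$ and $\oG$
are. By (a), it contains a point $(x,g(x))$, and hence also $(x,x)$. The
diagonal lies in $\oG$, so $\{x\in X\mid(x,x)\in\Omega\}$ is a nonempty open
subset of $X$. Let $P$ be a nonempty affine open subset of it. The sets
\[
F:=\oG\cap(P\times X),\qquad F':=F\setminus\Omega
\]
are closed in $P\times X$ and $G$-invariant. Choose a dense affine open set
$W\subseteq P$ on which the conclusion of Lemma~\ref{rows} holds for both. If
$x,y\in W$ and $\rho(x)=\rho(y)$, then
\[
x\in F_x\setminus F'_x=F_y\setminus F'_y,
\]
so $(x,y)\in\Omega\subseteq\Gamma$. Thus
\begin{equation}\label{sep}
x,y\in W,\ \ \rho(x)=\rho(y)\quad\Longrightarrow\quad y\in G(x).
\end{equation}

\smallskip

2. \emph{A finite multisection.} Put $A:=k[W]=k[a_1,\ldots,a_m]$; it contains
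$B$. Let $E$ be the quotient of $K[a_1,\ldots,a_m]\subseteq L$ by a maximal
ideal, and let $\theta$ be the quotient map. We regard $K$ as a subfield of
$E$, so that $\theta$ is the identity on $K$. By (F3), $E$ has a finite
$K$-basis $e_1=1,e_2,\ldots,e_d$.

Let $b\in B\setminus\{0\}$ be a common denominator of the coordinates, in this
basis, of all the elements $e_ie_j$ and $\theta(a_l)$. Replace $A$ and $B$ by
$A[1/b]$ and $B[1/b]$, and replace $W$ and $Z$ by the corresponding principal
open subsets. Then \eqref{sep} still holds, and
\[
R:=Be_1\oplus\cdots\oplus Be_d
\]
is a subring of $E$ containing $\theta(A)$. Since $e_1=1$, we get
\begin{equation}\label{cap}
A\cap K=\theta(A\cap K)\subseteq R\cap K=B.
\end{equation}
Let $S$ be the affine variety with $k[S]=R$, and let $\sigma\colon S\to W$ be
the morphism given by $\theta\colon A\to R$. The composition
$\rho\circ\sigma\colon S\to Z$ corresponds to the inclusion $B\subseteq R$. By
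(F4), it is surjective and closed.

\smallskip

3. \emph{The quotient.} Put $U:=G(W)$. The domain of definition of an element
of $K$ is $G$-invariant. Hence the elements of $B$ are regular on $U$, and
$\rho\colon U\to Z$ is a morphism constant on orbits. It is surjective, since
$\rho\circ\sigma$ is. Every orbit in $U$ meets $W$, so by \eqref{sep} the
fibers of $\rho$ are the orbits.

Let $V\subseteq U$ be open and nonempty. Then $\rho^{-1}(\rho(V))=G(V)$, which
is open. Therefore
\[
Z\setminus\rho(V)=(\rho\circ\sigma)\big(S\setminus\sigma^{-1}(G(V))\big)
\]
is closed. This proves (i).

Clearly $\rho^*$ embeds $k[\rho(V)]$ in the algebra described in (ii). Let $f$
be an element of that algebra. For every $g\in G$, the functions $f$ and
$f\circ g$ agree on the dense open set $V\cap g^{-1}(V)$. Hence
$f\in K=k(Z)$, and $f$ is regular on $G(V)=\rho^{-1}(\rho(V))$. Consider any
nonempty principal open set $Z_c\subseteq\rho(V)$, where $c\in B$. Then $f$ is
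regular on $W_c=W\cap\rho^{-1}(Z_c)$, so $c^qf\in A$ for some $q\geqslant0$.
By \eqref{cap}, $c^qf\in B$; that is, $f\in k[Z_c]$. These sets $Z_c$ cover
$\rho(V)$, whence $f\in k[\rho(V)]$. This proves (ii). By construction, $Z$ is
affine and $k(Z)=K$.

\smallskip

(b)$\Rightarrow$(a): The nonempty set $\Gamma\cap(U\times U)$ is defined in
$U\times U$ by the equation $\rho(x)=\rho(y)$. So it is closed in $U\times U$,
and therefore equals the open subset $\oG\cap(U\times U)$ of
$\oG$.\quad$\square$

\subsection*{7. Proof of Corollary \ref{cor}}
Generators of the algebra $k[Z]$ separate the points of $Z$, and hence the
orbits in $U$. General fibers of a dominant morphism $U\to Z$ of irreducible
varieties have dimension $\dim U-\dim Z$ \cite[AG.10.1]{Bor91}, which gives the
formula. If $k(Y)^G=k$, then $Z$ is a point and $U$ is an orbit. Conversely, an
invariant rational function is constant on an open orbit, and hence
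constant.\quad$\square$

\subsection*{8. Proof of Theorem \ref{exh}}
For a word $\varphi$, let $D_\varphi$ be the closure of
$\Gamma\setminus\Gamma(\varphi,X)$. Since $X\times X$ is Noetherian, we can
choose $\varphi$ so that $D:=D_\varphi$ is minimal under inclusion. We have to
show that $D$ is empty. As $\psi\varphi$ contains $\varphi$, minimality gives
\begin{equation}\label{min}
D_{\psi\varphi}=D\quad\text{for every word }\psi.
\end{equation}

Let $g\in\psi\in\mathcal I$. Then $g\cdot\Gamma=\Gamma$ and
$g\cdot\Gamma(\varphi,X)\subseteq\Gamma(\psi\varphi,X)$, so
$D=D_{\psi\varphi}\subseteq g\cdot D$. Applying \eqref{noeth} to $g^{-1}$, we
see that $D$ is $G$-invariant. Hence $\Gamma\cap D=\Gamma(G,Y)$, where $Y$ is
the closed set $\{x\in X\mid(x,x)\in D\}$. By its definition, $D$ is the
closure of a subset of $\Gamma$; therefore $D=\overline{\Gamma(G,Y)}$.

Suppose that $D\neq\varnothing$. By Lemma~\ref{dense}, there is a word $\psi$
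such that $\Gamma(\psi,Y)$ contains a nonempty open subset of $D$. This subset
lies in $\Gamma(\psi\varphi,X)$. But $\Gamma\setminus\Gamma(\psi\varphi,X)$ is
dense in $D$ by \eqref{min}, a contradiction.\quad$\square$

\begin{thebibliography}{AFKKZ}

\bibitem[AFKKZ]{AFKKZ} I. Arzhantsev, H. Flenner, S. Kaliman,
F. Kutzschebauch, M. Zaidenberg, \emph{Flexible varieties and automorphism
groups}, Duke Math. J. {\bf 162} (2013), 767--823.

\bibitem[AM69]{AM69} M. F. Atiyah, I. G. Macdonald, \emph{Introduction to
Commutative Algebra}, Addison-Wesley, 1969.

\bibitem[BGR14]{BGR14} J. P. Bell, D. Ghioca, Z. Reichstein, \emph{On a
dynamical version of a theorem of Rosenlicht}, arXiv:1408.4744.

\bibitem[Bor91]{Bor91} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed.,
Graduate Texts in Mathematics, Vol. 126, Springer, 1991.

\bibitem[Isa09]{Isa09} I. M. Isaacs, \emph{Algebra: A Graduate Course},
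Graduate Studies in Mathematics, Vol. 100, Amer. Math. Soc., 2009.

\bibitem[Kem07]{Kem07} G. Kemper, \emph{The computation of invariant fields and
a constructive version of a theorem by Rosenlicht}, Transform. Groups {\bf 12}
(2007), 657--670.

\bibitem[Pop14]{Pop14} V. L. Popov, \emph{On infinite dimensional algebraic
transformation groups}, Transform. Groups {\bf 19} (2014), 549--568,
arXiv:1401.0278.

\bibitem[PV94]{PV94} V. L. Popov, E. B. Vinberg, \emph{Invariant theory}, in:
\emph{Algebraic Geometry} IV, Encyclopaedia of Mathematical Sciences, Vol. 55,
Springer, 1994.

\bibitem[Ram64]{Ram64} C. P. Ramanujam, \emph{A note on automorphism groups of
algebraic varieties}, Math. Ann. {\bf 156} (1964), 25--33.

\bibitem[RUS24]{RUS24} A. Regeta, C. Urech, I. van Santen, \emph{Group
theoretical characterizations of rationality}, arXiv:2409.07864.

\bibitem[Ros56]{Ros56} M. Rosenlicht, \emph{Some basic theorems on algebraic
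groups}, Amer. J. Math. {\bf 78} (1956), 401--443.

\end{thebibliography}

\end{document}
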